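\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the $(4,2)$-choosability of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lists of size five suffice to color a planar graph, and lists of size four in general do not.
A graph is \emph{$(4,2)$-choosable} if lists of size four suffice whenever the two ends of each edge share at most two colors.
Berikkyzy et al.\ proved by discharging that planar graphs avoiding certain chorded cycles are $(4,2)$-choosable, and Zhu later proved this for all planar graphs.
We give a short, self-contained proof of the general statement.
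It uses a form of Zhu's induction hypothesis, but replaces his case analysis by one reduction, which colors and deletes a single vertex of the outer cycle.
\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colors.
An \emph{$L$-coloring} chooses a color $\phi(v)\in L(v)$ for each vertex $v$ so that $\phi(u)\ne\phi(v)$ for each edge $uv$.
We call $L$ a \emph{$(k,s)$-list assignment} if all lists have size at least $k$ and $|L(u)\cap L(v)|\le s$ for each edge $uv$.
The graph $G$ is \emph{$(k,s)$-choosable} if it has an $L$-coloring for every such $L$.

Thomassen~\cite{thomassen} showed that planar graphs can be colored from arbitrary lists of size five, and Voigt~\cite{voigt} showed that five cannot be lowered to four.
A planar graph can even fail to be $(4,3)$-choosable, as an example of Mirzakhani~\cite{mirzakhani} shows.
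Kratochv\'il, Tuza, and Voigt~\cite{krat} established $(4,1)$-choosability of planar graphs and asked about the remaining case of $(4,2)$-choosability.
The following partial answer was obtained with three discharging arguments and twenty-one reducible configurations.
A cycle is \emph{chorded} or \emph{doubly-chorded} when it is taken together with one or two chords, respectively.

\begin{theorem}[Berikkyzy et al.~\cite{berikkyzy}]\label{thm:forbidden}
Each of the following conditions implies that a planar graph $G$ is $(4,2)$-choosable:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[-] $G$ has no chorded 5-cycle.
\item[-] $G$ has no chorded 6-cycle.
\item[-] $G$ has no chorded 7-cycle.
\item[-] $G$ has neither a doubly-chorded 6-cycle nor a doubly-chorded 7-cycle.
\end{itemize}
\end{theorem}

Smith-Roberge~\cite{smith} restricted the lists instead of the graph.
She adapted Thomassen's induction to the $(4,2)$-list assignments in which no triangle has two colors common to all three of its lists.
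Zhu~\cite{zhu} then answered the question in full.

\begin{theorem}[Zhu~\cite{zhu}]\label{thm:main}
Every planar graph is $(4,2)$-choosable.
\end{theorem}

In this paper we give a simpler proof of Theorem~\ref{thm:main}, and hence of all four parts of Theorem~\ref{thm:forbidden}.
No earlier coloring result is assumed.
Section~\ref{sec:overview} states the induction hypothesis (Theorem~\ref{thm:strong}) and explains which ideas come from earlier work.
Section~\ref{sec:reducible} contains the reductions, and Section~\ref{sec:proof} completes the proof.

\subsection{Preliminaries and Notation}

Graphs are finite and simple.
A \emph{near-triangulation} is a plane graph whose outer face is bounded by a cycle $C$, called its \emph{boundary}, and whose other faces are bounded by 3-cycles.
We also regard $K_2$ as a near-triangulation, equal to its own boundary.
A vertex not on $C$ is \emph{interior}.
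From now on, a \emph{chord} means an edge outside $E(C)$ with both ends on $C$.
A 3-cycle is \emph{separating} if there are vertices both inside and outside it.
We use the following standard observation.

\begin{fact}\label{fact:delete}
Let $G\neq K_2$ be a near-triangulation with no chord, and let $u,v,w$ be consecutive on its boundary $C$.
The neighbors of $v$, in their order around $v$, form a path $uz_1\cdots z_kw$ in which every $z_i$ is interior, and $k\ge1$ unless $G=K_3$.
The graph $G-v$ is a near-triangulation whose boundary is obtained from $C$ by replacing $v$ with $z_1,\dots,z_k$.
\end{fact}

\section{Overview of Method}\label{sec:overview}

As in Thomassen's proof~\cite{thomassen}, we precolor one boundary edge and allow shorter lists on the rest of the boundary.

\begin{definition}
Let $G$ be a near-triangulation with boundary $C$, and let $e$ be an edge of $C$.
We call $e$ the \emph{root} and its ends the \emph{root vertices}.
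A list assignment $L$ is \emph{admissible} for $(G,e)$ if
\begin{itemize}\setlength{\itemsep}{0pt}
\item[-] $|L(v)|\ge4$ for every interior vertex $v$,
\item[-] $|L(v)|\ge3$ for every non-root vertex $v$ of $C$, and
\item[-] $|L(u)\cap L(v)|\le2$ for every edge $uv$ of $G$.
\end{itemize}
If $\Phi$ is a set of $L$-colorings of $e$ (that is, of its two ends), then a \emph{$\Phi$-coloring} is an $L$-coloring of $G$ that extends a member of $\Phi$.
\end{definition}

\begin{theorem}\label{thm:strong}
Let $G$ be a near-triangulation with boundary $C$ and root $e$, and let $L$ be admissible for $(G,e)$.
\begin{itemize}
\item[\rm(a)] Every $L$-coloring of $e$ extends to an $L$-coloring of $G$.
\end{itemize}
Moreover, the following hold for every set $\Phi$ of two $L$-colorings of $e$ and every edge $xy$ of $C$.
\begin{itemize}
\item[\rm(b)] Suppose that $x$ is a non-root vertex incident to no chord.
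If $S$ is a 2-subset of $L(x)$ and $S\not\subseteq L(y)$, then some $\Phi$-coloring gives $x$ a color in $S$.
\item[\rm(c)] There are two $\Phi$-colorings whose restrictions to $\{x,y\}$ differ.
\end{itemize}
\end{theorem}

This framework is due to Zhu.
In the numbering of the arXiv version of~\cite{zhu}, part (a) is alternative (A) of Theorem~2, part (b) is a special case of alternative (B), and part (c) corresponds to Claim~1.
We also treat chords and separating 3-cycles essentially as he does.
Sets of colorings were passed across chords earlier by Postle and Thomas~\cite{postle}, for lists of size five.

The simplification comes after chords and separating 3-cycles are excluded, which is where most of the work in~\cite{zhu} lies.
There the three statements have separate proofs.
The proof of Claim~1 is the longest: it deletes two and then three boundary vertices, repeats both arguments in mirror image, and determines the lists of several nearby vertices.

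We derive all three statements from one step, Lemma~\ref{lma:delete}.
Give a boundary vertex $v$ a color $c$, delete $v$, and restrict the next boundary vertex $w$ to a set $S$ of two other colors.
Part (b) applies to the smaller graph provided that the interior common neighbor of $v$ and $w$ does not have all of $S\cup\{c\}$ in its list.
This is guaranteed when $S\cup\{c\}\subseteq L(w)$, as in the last case of Zhu's proof.
It is equally guaranteed when $S\cup\{c\}\subseteq L(v)$, and the new observation is that a failure of (c) produces exactly this situation.
Part (a) follows from the same step once the root is moved to an adjacent edge.
The primary and good neighbors of~\cite{zhu} are not needed, and neither is a separate analysis of the triangle.

\section{Reducible Configurations}\label{sec:reducible}

Throughout this section, $G$ is a \emph{minimal counterexample}: a near-triangulation with the fewest vertices for which some part of Theorem~\ref{thm:strong} fails, for some root and some admissible lists.
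Let $C$ be its boundary.
The theorem is trivial for $K_2$, so $C$ is a cycle.
In the first two proofs we show that the theorem holds for $G$, with arbitrary $e$, $L$, and $\Phi$, if the configuration in question is present.

\begin{lemma}\label{lma:chord}
$G$ has no chord.
\end{lemma}

\begin{proof}
A chord $st$ splits $G$ into two smaller near-triangulations $G_1$ and $G_2$ that meet in $st$, where $e\in E(G_1)$.
The lists are admissible for $(G_1,e)$ and for $(G_2,st)$, and every chord of $G_1$ or $G_2$ is a chord of $G$.
By (a) for $G_2$, every $L$-coloring of $G_1$ extends to $G$.
Hence $G$ inherits (a) from $G_1$, and it also inherits (b) and (c) when $xy\in E(G_1)$.

Suppose that $xy\in E(G_2)$.
By (c) for $G_1$, there are two $\Phi$-colorings of $G_1$ with different restrictions to $\{s,t\}$.
Let $\Psi$ consist of these two restrictions.
Every $\Psi$-coloring of $G_2$ extends to a $\Phi$-coloring of $G$, so (b) and (c) for $G$ follow from (b) and (c) for $G_2$, with root $st$ and the set $\Psi$.
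In (b), the vertex $x$ is not a root vertex of $G_2$ because it is incident to no chord of $G$.
\end{proof}

\begin{lemma}\label{lma:triangle}
$G$ has no separating 3-cycle.
\end{lemma}

\begin{proof}
Suppose that $T=pqr$ is a separating 3-cycle.
Let $G_1$ be obtained from $G$ by deleting the vertices inside $T$, and let $G_2$ consist of $T$ and everything inside it.
The theorem holds for $G_1$, which also has boundary $C$, so it suffices to extend each $L$-coloring $\phi$ of $G_1$ to $G$.
Remove $\phi(r)$ from the lists of the neighbors of $r$ inside $T$.
By Fact~\ref{fact:delete}, the resulting lists are admissible for $(G_2-r,pq)$, and (a) gives the extension.
\end{proof}

When a set $\Phi$ of two colorings of the root is given, we may assume that
\begin{equation}\label{eq:trim}
L(r)=\{\phi(r):\phi\in\Phi\}\quad\text{for each root vertex $r$.}\tag{$*$}
\end{equation}
Indeed, discarding the other colors of $L(r)$ does not change the $\Phi$-colorings, and it preserves admissibility and the hypotheses of (b).
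The next lemma holds for every choice of root and lists on $G$, whether or not the theorem fails for that choice.

\begin{lemma}\label{lma:delete}
Let $e$ be an edge of $C$, let $L$ be admissible for $(G,e)$, and let $\Phi$ be a set of two $L$-colorings of $e$ satisfying \eqref{eq:trim}.
Let $u,v,w$ be consecutive on $C$, where $v$ is a non-root vertex, and let $c\in L(v)\setminus L(u)$.
\begin{itemize}
\item[\rm(i)] Suppose that $w$ is a non-root vertex and $S$ is a 2-subset of $L(w)\setminus\{c\}$.
If $S\cup\{c\}$ is contained in $L(v)$ or in $L(w)$, then some $\Phi$-coloring $\phi$ has $\phi(v)=c$ and $\phi(w)\in S$.
\item[\rm(ii)] If $|L(w)|\ge2$, then some $\Phi$-coloring $\phi$ has $\phi(v)=c$.
\end{itemize}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate[label=above:$v$] (v) at (0,1);
\coordinate[label=above:$u$] (u) at (-2.2,0.6);
\coordinate[label=above:$w$] (w) at (2.2,0.6);
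\coordinate[label=below:$z_1$] (a) at (-1.3,-0.4);
\coordinate[label=below:$z_2$] (b) at (-0.3,-0.6);
\coordinate[label=below:$z_k$] (z) at (1.3,-0.4);
\fill[black!12] (v) -- (w) -- (z) -- cycle;
\draw[very thick] (-3.1,0.1) -- (u) -- (v) -- (w) -- (3.1,0.1);
\draw (u) -- (a) -- (b) (z) -- (w) (v) -- (a) (v) -- (b) (v) -- (z);
\draw[dashed] (b) -- (z);
\foreach \p in {u,v,w,a,b,z} \fill (\p) circle (2pt);
\end{tikzpicture}
\caption{\label{fig:delete}The neighbors of $v$ in Lemma~\ref{lma:delete}. Bold edges lie on $C$.}
\end{figure}

\begin{proof}
Let $uz_1\cdots z_kw$ be the path from Fact~\ref{fact:delete} (see Figure~\ref{fig:delete}).
Form $L'$ by removing one color from each list $L(z_i)$, choosing $c$ whenever $c\in L(z_i)$.
However the other choices are made, $L'$ is admissible for $(G-v,e)$.
Since $c\notin L(u)$, any $L'$-coloring of $G-v$ in which $w$ avoids $c$ extends to an $L$-coloring of $G$ by giving $v$ the color $c$.

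(i) Neither $v$ nor $w$ is a root vertex, so $G\ne K_3$ and $k\ge1$.
The vertex $z_k$ is adjacent to both $v$ and $w$, so $L(z_k)$ does not contain all three colors of $S\cup\{c\}$.
Thus, if $S\subseteq L(z_k)$, then $c\notin L(z_k)$, and we choose the color removed from $L(z_k)$ to lie in $S$.
In every case $S\not\subseteq L'(z_k)$.
Also, $w$ is incident to no chord of $G-v$.
Such a chord would be either a chord of $G$ or an edge $wz_i$ with $i<k$, and in the latter case the 3-cycle $vwz_i$ would separate $z_k$ from $u$.
These possibilities are excluded by Lemmas~\ref{lma:chord} and~\ref{lma:triangle}.
So (b), applied to $G-v$ and its boundary edge $wz_k$, gives an $L'$-coloring that extends a member of $\Phi$ and colors $w$ from $S$.
Give $v$ the color $c$.

(ii) If $w$ is a root vertex, then by \eqref{eq:trim} some member of $\Phi$ avoids $c$ at $w$; extend it to an $L'$-coloring of $G-v$ by (a).
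If $c\notin L(w)$, extend either member of $\Phi$ in the same way.
In both cases $v$ can receive $c$.
Otherwise $w$ is a non-root vertex with $c\in L(w)$, and (i) applies to any 2-subset $S$ of $L(w)\setminus\{c\}$.
\end{proof}

\section{No Forbidden Structures}\label{sec:proof}

We first prove the strengthened statement and then deduce Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $G$ be a minimal counterexample, with boundary cycle $C$.
By Lemma~\ref{lma:chord}, $G$ has no chord.
We reach a contradiction by verifying the three parts for $G$ in order.
In (b) and (c) we assume \eqref{eq:trim}, and $x'$ denotes the neighbor of $x$ on $C$ other than $y$.

\medskip
\noindent\textit{Part (a).}
Let $e=uv$, let $\psi$ be an $L$-coloring of $e$, and let $t,u,v,w$ be consecutive on $C$, where possibly $t=w$.
Change three lists: give $u$ the list $\{\psi(u)\}$, give $t$ a 2-subset of $L(t)\setminus\{\psi(u)\}$, and give $v$ a list consisting of $\psi(v)$ and two new colors.
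The new lists are admissible for $(G,tu)$, and they allow exactly two colorings of $tu$, which satisfy \eqref{eq:trim}.
The list of $w$ has size at least two.
Lemma~\ref{lma:delete}(ii), with root $tu$ and $c=\psi(v)$, gives a coloring in which $v$ receives $\psi(v)$.
This is an $L$-coloring extending $\psi$.

\medskip
\noindent\textit{Part (b).}
If $|L(x')|\ge2$, apply Lemma~\ref{lma:delete}(ii) to $y,x,x'$ with a color $c\in S\setminus L(y)$.
Otherwise $|L(x')|=1$.
Since the root has two colorings, at most one vertex has a list of size one, and so $|L(y)|\ge2$.
Now apply Lemma~\ref{lma:delete}(ii) to $x',x,y$ with a color $c\in S\setminus L(x')$.

\medskip
\noindent\textit{Part (c).}
By (a), both members of $\Phi$ extend to $G$.
Suppose that every $\Phi$-coloring gives $x$ the color $\alpha$ and $y$ the color $\beta$.
Then $xy\neq e$, so by symmetry we may assume that $x$ is a non-root vertex.
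Let $S=L(x)\setminus\{\alpha\}$, so that $|S|\ge2$.
No $\Phi$-coloring colors $x$ from $S$.
Hence (b), applied to each 2-subset of $S$ and to the edges $xx'$ and $xy$, shows that $S\subseteq L(x')\cap L(y)$.
Adjacent lists share at most two colors, so $|S|=2$ and $\alpha\notin L(x')\cup L(y)$.

If $y$ were a root vertex, then \eqref{eq:trim} would give $L(y)=\{\beta\}$, contrary to $S\subseteq L(y)$.
So the same argument applies to $y$ and shows that $\beta\notin L(x)$.
Finally, since $S\cup\{\alpha\}=L(x)$, we may apply Lemma~\ref{lma:delete}(i) to $x',x,y$ with $c=\alpha$.
We obtain a $\Phi$-coloring that colors $y$ from $S$.
As $\beta\notin S$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:forbidden} and~\ref{thm:main}]
Let $G$ be a plane graph with a $(4,2)$-list assignment $L$; we may assume that $G$ has at least three vertices.
Add edges to obtain a triangulation, and subdivide each added edge once.
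Every face is now bounded by a cycle.
In each face, place a new vertex adjacent to all vertices of that cycle.
The result is a triangulation $H$ that contains $G$ as an induced subgraph.
Give each new vertex four colors that appear in no other list.
The lists are then admissible for $(H,e)$, where $e$ is any boundary edge.
Color $e$ from its lists and extend this coloring to $H$ by Theorem~\ref{thm:strong}(a).
Its restriction to $G$ is an $L$-coloring.
\end{proof}

\section{Conclusion and Future Work}

Once chords and separating 3-cycles are excluded, deleting one boundary vertex is enough to prove that planar graphs are $(4,2)$-choosable.
The argument compares the same colors in all three lists of the triangle $vwz_k$ in Figure~\ref{fig:delete}.
Some use of the identity of colors is unavoidable, since Smith-Roberge~\cite{smith} showed that the analogue of Theorem~\ref{thm:main} for correspondence coloring is false.
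It would be interesting to know whether a similar induction can settle the conjecture of \v{S}krekovski~\cite{skrekovski} that planar graphs are $(3,1)$-choosable.

\end{document}
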